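\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{SCATTERING FROM PERIODIC ARRAYS OF FLUX TUBES:\\
AN EXACT SOLUTION AND A SHARP BOUND ON THE FAILURE OF MEAN FIELD THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean Field Theory replaces a collection of magnetic flux tubes by their average field. Kiers and Weiss tested this replacement, to first order in the flux, by scattering a charged particle from an infinitely long lattice of tubes. In this paper we treat the problem without expanding in the flux. For a single column of tubes we find every scattering amplitude at arbitrary flux, energy and angle of incidence. The probabilities are finite products of sines. We then prove that the single column is the worst case. Any periodic array of tubes of one sign, with a total of $\Phi<1$ flux quanta per period, sends the particle in the Mean Field direction with at least the probability of one column of flux $\Phi$, whatever the number and positions of the tubes. At high energy this sharp bound tends to $(\sin\pi\Phi/\pi\Phi)^2$. The reflection amplitude, on the other hand, is not given correctly by the mean field even to first order. For a lattice below the diffraction threshold we show that adding a potential $|eB|$ repairs it, with an error bound which is uniform in the number of columns.
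\end{abstract}

\section{Introduction}

A gas of anyons can be described as a gas of ordinary charged particles, each carrying an infinitely thin tube of magnetic flux. Many calculations go on to smear these tubes into a uniform field. This Mean Field (MF) approximation has no classical justification, since a classical particle misses every tube and moves in a straight line. Any bending must come from the interference of Aharonov--Bohm phases \cite{ab}, and one would like to know how faithfully this interference imitates a Lorentz force.

Kiers and Weiss \cite{kw} turned this question into a scattering problem. They sent a plane wave onto a lattice which is infinite in the $y$ direction and has $N+1$ columns, with $\zeta$ flux quanta in each tube. They obtained the allowed outgoing directions from Bloch's theorem, and summed the scattered waves numerically to first order in $(N+1)\zeta$. To this order the beam is bent by the MF angle. How the beam is shared among the allowed directions at finite flux was left open. Their sum also contained a reflected wave linear in $\zeta$, which is absent in the MF problem and which they attributed to their method.

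Several related problems have been studied. Random arrays have been treated by summing the scattering incoherently \cite{cm} and in the paraxial approximation \cite{shel}. Desbois, Furtlehner and Ouvry \cite{dfo} found that random tubes of small flux give the Landau levels of the mean field, shifted upwards because the wave function vanishes at the tubes. There are results for a finite chain of tubes \cite{stov}, for two tubes \cite{bog}, and for a square lattice of half quanta \cite{fg}. At half a quantum a single column reduces, by reflection symmetry, to the grating of equal strips and gaps solved by Baldwin and Heins \cite{bh}. Closest to our single column calculation is the work of Lisovyy \cite{lis}, who solved the Euclidean Dirac equation on a cylinder with one branch point. That corresponds to one column at negative energy, where no wave propagates. Closest to our bound is Visser's theorem \cite{visser} that, in one dimension, a sharp step reflects at least as much as any monotonic smoothing of it. We know of no earlier bound of this kind for arrays of flux tubes, where infinitely many diffraction orders are coupled.

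Our goal is to find out how far an array can depart from Mean Field Theory when nothing is assumed about the number or positions of the tubes in a period. The tool is a quadratic functional of the wave function which is constant between the tubes and can only decrease when a tube is crossed. It yields the exact probabilities for one column together with a sharp inequality for every other array.

We begin in Section II with the MF problem and the geometry of the diffraction orders. In Section III we construct the monotonic functional and derive our main results, Eqs.~\eqref{exact} and \eqref{main}. We then compute the amplitudes themselves, exactly for one column and with a controlled error for a lattice. Section IV discusses the results and their limitations. Two technical points are dealt with in the Appendix.

\section{SCATTERING FROM A STRIP OF MEAN MAGNETIC FIELD}

We set $\hbar=2m=1$ and write the energy as $k^2$. The period $\xi$ of the array in the $y$ direction is taken to be $2\pi$, so that it can be restored by the substitution $k\to k\xi/2\pi$. Directions are measured counterclockwise from the positive $x$ axis. The particle arrives from the left in the direction $\phi_0$, with transverse momentum $p=k\sin\phi_0$. Incidence from the right follows by a rotation through $\pi$, and the opposite sign of flux by a mirror reflection.

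Consider first a field of one sign which depends only on $x$ and vanishes outside a strip. The kinetic momentum along $y$ is then a function $\ell(x)$, with $\ell'=|eB|$, which rises from $p$ on the left to
\begin{equation}
q=p+\Phi
\end{equation}
on the right. Here $\Phi$ is the number of flux quanta per period. A classical particle turns counterclockwise and leaves in a direction $\theta_0$, which we call the MF direction. If $q<k$ it is transmitted, with $k\sin\theta_0=q$. If $q>k$ it is turned back, with $\theta_0=\pi-\phi_0$.

The MF wave equation of Ref.~\cite{kw} is $-\psi''+\ell^2\psi=k^2\psi$. At normal incidence its reflection amplitude is of order $\Phi^2$. We shall also need the equation with an additional potential $|eB|$,
\begin{equation}
-\psi''+(\ell^2+\ell')\psi=k^2\psi . \label{pauli}
\end{equation}
This potential is the counterpart of the level shift of Ref.~\cite{dfo}. Like the Pauli equation \cite{ac}, Eq.~\eqref{pauli} factorizes into a first order system,
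\begin{equation}
\psi'=\ell\psi+ik\chi,\qquad \chi'=-\ell\chi+ik\psi . \label{system}
\end{equation}
For $q<k$ we define amplitudes $\rho$ and $\tau$ by writing $\psi=e^{ikx\cos\phi_0}+\rho\, e^{-ikx\cos\phi_0}$ on the left and $\psi=\tau e^{ikx\cos\theta_0}$ on the right. If the field is concentrated on the line $x=0$, continuity of $\psi$ and $\chi$ gives
\begin{equation}
\rho=-ie^{i\phi_0}\,\frac{\sin\frac12(\theta_0-\phi_0)}{\cos\frac12(\theta_0+\phi_0)} . \label{sheet}
\end{equation}

A periodic array conserves the transverse momentum only modulo 1. The waves on its left have momenta $\ell\in p+\Z$, and those on its right have $\ell\in q+\Z$. An order is open if $|\ell|<k$ and closed if $|\ell|>k$. We assume throughout that no order outside the array is exactly grazing, $|\ell|=k$. Each open order supplies one incoming and one outgoing direction.

Suppose that $0<\Phi<1$ and consider the set of directions $\theta$ for which
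\begin{equation}
k\sin\theta\in[p,q]+\Z . \label{arcs}
\end{equation}
It is a union of disjoint arcs. Let us go around the circle counterclockwise. Where $\cos\theta>0$ we enter an arc at a momentum in $p+\Z$ and leave it at a momentum in $q+\Z$. Where $\cos\theta<0$ the roles are reversed. In both cases we enter at an incoming direction and leave at an outgoing one. The incoming directions $\phi_c$ and the outgoing directions $\theta_c$ therefore alternate:
\begin{equation}
\phi_0<\theta_0<\phi_1<\theta_1<\cdots<\phi_h<\theta_h<\phi_0+2\pi . \label{interlace}
\end{equation}
The arcs are $I_c=[\phi_c,\theta_c]$, and the first of them ends at the MF direction. We refer to the intervals between the arcs as gaps. All of these angles depend only on $k$, $p$ and $\Phi$.

We denote by $P_a$ the fraction of the incident current which leaves in the direction $\theta_a$. Thus $P_0$ is the probability that the particle does what the classical particle in the mean field does.

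\section{SCATTERING FROM A PERIODIC STRIP OF FLUX TUBES}

\subsection{A Monotonic Quantity}

Let there be $M$ tubes per period, at distinct points $(x_j,y_j+2\pi n)$ with $x_1\le\cdots\le x_M$. The $j$th tube has $e\oint{\bf A}\cdot d{\bf r}=-2\pi\zeta_j$ with $0<\zeta_j<1$, which is the sign convention of Ref.~\cite{kw}. We put
\begin{equation}
\Phi=\sum_{j=1}^M\zeta_j,\qquad p_0=p,\qquad p_j=p+\zeta_1+\cdots+\zeta_j .
\end{equation}

The vertical lines $x=x_j$ cut the plane into slabs, and in each slab the vector potential can be gauged away. In the slab to the right of the $j$th line we then have
\begin{equation}
(\nabla^2+k^2)\psi=0,\qquad \psi(x,y+2\pi)=e^{2\pi ip_j}\psi(x,y),
\end{equation}
and the same holds with $p_0$ to the left of the array. On crossing the $j$th line, $\psi$ and its gradient are multiplied by a phase. This phase is constant between successive tubes and advances by $e^{2\pi i\zeta_j}$ at each of them. We choose it to be 1 for $y_j<y<y_j+2\pi$. Tubes which lie on a common line are crossed one after another.

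At the tubes we impose the Aharonov--Bohm condition that the kinetic energy be locally finite. It is convenient to introduce
\begin{equation}
\chi=\frac{1}{ik}(\partial_x+i\partial_y)\psi .
\end{equation}
We show in the Appendix that a scattering solution exists and that its outgoing amplitudes are unique. We also show that $\psi$ is bounded, that $\chi=O(r^{-\zeta_j})$ at a distance $r$ from the $j$th tube, and that $\partial_y\psi$ is integrable along the lines.

In each slab we expand $\psi=\sum_\ell\psi_\ell(x)e^{i\ell y}$ with $\ell\in p_j+\Z$, and similarly for $\chi$. Each pair $(\psi_\ell,\chi_\ell)$ obeys Eq.~\eqref{system} with constant $\ell$. It follows that
\begin{equation}
\frac{d}{dx}\re(\bar\psi_\ell\chi_\ell)=0,\qquad
\frac{d}{dx}\im(\bar\psi_\ell\chi_\ell)=k\left(|\psi_\ell|^2-|\chi_\ell|^2\right). \label{bilinear}
\end{equation}
The integral of $\bar\psi\chi$ over a period is continuous across the lines, by dominated convergence. The current $\sum_\ell\re(\bar\psi_\ell\chi_\ell)$ is therefore the same for all $x$, and $\sum_aP_a=1$.

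Now choose an auxiliary direction $\theta$ and define
\begin{equation}
w=e^{i\theta},\qquad s=k\sin\theta,\qquad f=\psi+w\chi ,
\end{equation}
where $s\notin p_j+\Z$ for every $j$. The quantity which we shall study is
\begin{equation}
Q(x)=\sum_\ell\left[\frac k2\,\frac{|f_\ell|^2}{\ell-s}-\im(\bar\psi_\ell\chi_\ell)\right]. \label{Q}
\end{equation}
(Its construction was suggested by the fact that two supersymmetric partner Hamiltonians differ by a term of definite sign when the field has one sign. Compare the spectral shift calculations of Ref.~\cite{bolle}.)

From Eq.~\eqref{system} we find
\begin{equation}
f_\ell'=ik\cos\theta\,f_\ell+(\ell-s)(\psi_\ell-w\chi_\ell),
\end{equation}
so that $d|f_\ell|^2/dx=2(\ell-s)(|\psi_\ell|^2-|\chi_\ell|^2)$. Comparison with Eq.~\eqref{bilinear} shows that every term of $Q$ is constant within a slab.

Outside the array the closed orders decay, so their terms vanish. A plane wave of amplitude $a$ travelling in the direction $\phi$ has $\chi=e^{i\phi}\psi$. Using $\ell-s=2k\cos\frac12(\phi+\theta)\sin\frac12(\phi-\theta)$, its term is
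\begin{equation}
|a|^2\left[\frac{\cos\frac12(\phi+\theta)}{\sin\frac12(\phi-\theta)}-\sin\phi\right]
=|a|^2\cos\phi\,\cot\tfrac12(\phi-\theta).
\end{equation}
The factor $|a|^2\cos\phi$ is the current of the wave. The cross term between the two waves of one open order would oscillate with $x$, and so it must be zero. With the incident current normalized to one, we conclude that $Q(+\infty)-Q(-\infty)$ equals
\begin{equation}
F(\theta)=\sum_aP_a\cot\tfrac12(\theta_a-\theta)-\cot\tfrac12(\phi_0-\theta). \label{F}
\end{equation}

It remains to find the jump of $Q$ at a tube. On functions with Bloch factor $e^{2\pi ip_j}$, the inverse of $-i\partial_y-s$ has the kernel $\frac12e^{is(y-y')}[\cot\pi(p_j-s)+i\,{\rm sgn}(y-y')]$ on any interval of length $2\pi$. This is verified by checking the jump at $y=y'$ and the boundary condition. Hence
\begin{equation}
\sum_\ell\frac{|f_\ell|^2}{\ell-s}=\frac1{4\pi}\iint\bar f(y)\,e^{is(y-y')}
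\left[\cot\pi(p_j-s)+i\,{\rm sgn}(y-y')\right]f(y')\,dy\,dy' . \label{kernel}
\end{equation}
The kernel is bounded. The right hand side thus extends continuously to all integrable $f$, remains independent of the choice of interval, and has limits as $x$ approaches a line from either side.

To cross the $j$th tube we use the interval $(y_j,y_j+2\pi)$. On this interval $f$ does not change, and the only effect is to replace $p_{j-1}$ by $p_j$ in the cotangent. The second term of $Q$ is continuous. Adding the jumps gives the exact identity
\begin{equation}
F(\theta)=-\frac{k}{8\pi}\sum_{j=1}^M
\frac{\sin\pi\zeta_j}{\sin\pi(p_{j-1}-s)\,\sin\pi(p_j-s)}
\left|\int_{y_j}^{y_j+2\pi}e^{-isy}f(x_j,y)\,dy\right|^2 . \label{identity}
\end{equation}

We do not know the integrals in Eq.~\eqref{identity}, but we shall need only the signs. Let $\Phi<1$ and let $\theta$ lie in a gap. By Eq.~\eqref{arcs} all the numbers $p_j-s$ then lie between the same two consecutive integers. Every denominator is positive, so $Q$ never increases and $F(\theta)\le0$. Each $\phi_c$ with $c\ne0$ is the endpoint of a gap, and Eq.~\eqref{F} shows that $F$ is continuous there. Thus
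\begin{equation}
F(\phi_c)\le0\quad(c\ne0)\qquad\mbox{for any array.} \label{ineq}
\end{equation}
For a single column the sum has only one term. Its denominator changes sign at $\phi_c$, so that $F\ge0$ just inside the arc. Thus
\begin{equation}
F(\phi_c)=0\quad(c\ne0)\qquad\mbox{for a single column.} \label{eq}
\end{equation}

\subsection{Scattering Probabilities}

We now solve these conditions for the $P_a$. Choose $\theta_*$ in the gap which precedes $\phi_0$, and map the circle to the real line by $t=-\cot\frac12(\theta-\theta_*)$. Let $\alpha_c$ and $\beta_c$ be the images of $\phi_c$ and $\theta_c$, so that $\alpha_0<\beta_0<\cdots<\alpha_h<\beta_h$. If $\phi$ has the image $t'$, then $\cot\frac12(\phi-\theta)=t+(1+t^2)/(t'-t)$. Since $\sum_aP_a=1$ we obtain $F=(1+t^2)g(t)$, where
\begin{equation}
g(t)=\sum_a\frac{P_a}{\beta_a-t}-\frac1{\alpha_0-t}
\end{equation}
is $O(t^{-2})$ at infinity.

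Define $A(t)=\prod_c(t-\alpha_c)$ and $B(t)=\prod_c(t-\beta_c)$. Because the roots alternate, the numbers
\begin{equation}
\mu_c=-\frac{B(\alpha_c)}{A'(\alpha_c)},\qquad \nu_a=\frac{A(\beta_a)}{B'(\beta_a)}
\end{equation}
are all positive. The rational function
\[
g(t)\,\frac{B(t)\,(t-\alpha_0)}{A(t)\,(t-\beta_a)}
\]
is $O(t^{-2})$, and its only possible poles are simple ones at $\beta_a$ and at the $\alpha_c$. Setting the sum of its residues to zero gives
\begin{equation}
P_a=\frac{\mu_0\nu_a}{(\beta_a-\alpha_0)^2}+\sum_{c\ne0}g(\alpha_c)\,\mu_c\,(\alpha_c-\alpha_0)\,K_{ac}, \label{solve}
\end{equation}
with
\begin{equation}
K_{ac}=\frac{\nu_a}{(\beta_a-\alpha_0)(\beta_a-\alpha_c)} .
\end{equation}

For a single column the sum in Eq.~\eqref{solve} vanishes by Eq.~\eqref{eq}. To express the first term in angles, we note that the difference of two values of $t$ is the sine of half the difference of the angles, divided by one factor belonging to each angle. These factors cancel. \emph{The exact probabilities for a single column of flux $0<\Phi<1$, at any energy and angle of incidence, are therefore}
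\begin{equation}
P_a^{(1)}=\prod_{c\ne a}\frac{\sin\frac12(\phi_0-\theta_c)}{\sin\frac12(\theta_a-\theta_c)}\;
\prod_{c\ne0}\frac{\sin\frac12(\theta_a-\phi_c)}{\sin\frac12(\phi_0-\phi_c)} . \label{exact}
\end{equation}
The problem is periodic in the flux, so this covers every noninteger flux. The infinitely many closed orders have dropped out. Products of this form are familiar as the overlaps between the eigenvectors of two unitary matrices which differ by a matrix of rank one \cite{clark}.

For a general array we need the signs of the $K_{ac}$ with $c\ne0$. They are negative for $a<c$ and positive for $a\ge c$. Moreover $\sum_aK_{ac}=0$, since this is the sum of the residues of $A(t)/[B(t)(t-\alpha_0)(t-\alpha_c)]$. Every partial sum $\sum_{a\le m}K_{ac}$ is therefore negative or zero. By Eq.~\eqref{ineq} we also have $g(\alpha_c)\le0$. Summing Eq.~\eqref{solve} over $a\le m$ then gives our main result. \emph{For any periodic array with $\zeta_j>0$ and $\Phi<1$, at any energy and angle of incidence,}
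\begin{equation}
\sum_{a=0}^mP_a\;\ge\;\sum_{a=0}^mP_a^{(1)},\qquad m=0,1,\ldots,h, \label{main}
\end{equation}
\emph{where $P_a^{(1)}$ refers to a single column with the same total flux.} In words, if deflections are measured from $0$ to $2\pi$ in the sense of the Lorentz force, then no array is more likely than the single column to deflect the particle beyond any given angle. The inequality cannot be improved, since the single column attains it.

The case $m=0$ is a bound on the probability of the MF outcome. Each factor of $P_0^{(1)}$ is a cross ratio, whose logarithm is an elementary double integral, and so
\begin{equation}
P_0\ \ge\ P_0^{(1)}=\exp\left[-\sum_{c\ne0}\int_{I_0}d\theta\int_{I_c}\frac{d\theta'}{4\sin^2\frac12(\theta-\theta')}\right]. \label{P0}
\end{equation}
Let us evaluate this in three cases.

Suppose first that the only open orders are $p$ on the left and $q$ on the right. Then $\phi_1=\pi-\theta_0$ and $\theta_1=\pi-\phi_0$. The reflection probability of any array satisfies
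\begin{equation}
P_1\le\frac{\sin^2\frac12(\theta_0-\phi_0)}{\cos^2\frac12(\theta_0+\phi_0)}, \label{twochannel}
\end{equation}
with equality for a single column. The right hand side is precisely the value of $|\rho|^2$ in Eq.~\eqref{sheet}. Equality also holds for $M$ equal tubes evenly spaced on one line, since these form a single column of shorter period with the same two open orders. In this regime the bound is thus attained with an arbitrarily small flux per tube.

Next let $\Phi\to0$ at fixed $k$ and $p$. The arc $I_c$ has length $\Phi/(k|\cos\phi_c|)+O(\Phi^2)$, so that
\begin{equation}
1-P_0\le\frac{\Phi^2}{4k^2}\sum_{c\ne0}\frac{1}{|\cos\phi_0\cos\phi_c|\,\sin^2\frac12(\phi_c-\phi_0)}+O(\Phi^3).
\end{equation}
This proves the conclusion of Ref.~\cite{kw} about the scattering angle. It does so for every array, with a remainder which does not depend on the array, and above as well as below the diffraction threshold.

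Finally let $k\to\infty$ at fixed $\phi_0$ and $\Phi$. The length of $I_0$ is $O(1/k)$, so the part of the integral in Eq.~\eqref{P0} with $\theta'$ more than a small fixed angle $\epsilon$ from $\phi_0$ tends to zero. In the remaining part we change variables to $s=k\sin\theta$ and $s'=k\sin\theta'$. The measure becomes $ds\,ds'/(s-s')^2$ up to a factor $1+O(\epsilon)$, and the interval $[p+n,q+n]$ contributes $-\ln(1-\Phi^2/n^2)$. Letting $\epsilon\to0$ we find
\begin{equation}
P_0^{(1)}\to\prod_{n\ne0}\left(1-\frac{\Phi^2}{n^2}\right)=\left(\frac{\sin\pi\Phi}{\pi\Phi}\right)^2 . \label{sinc}
\end{equation}

\subsection{Amplitudes for a Single Column}

For one column the phases can also be found. The method is the classical one of reconstructing an analytic function from its zeros, which is equivalent to a Wiener--Hopf factorization \cite{bh}. The resulting formula is the positive energy counterpart of the solution in Ref.~\cite{lis}.

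Put the tube at the origin and write $\zeta=\Phi$. Let $\kappa_\ell=\sqrt{k^2-\ell^2}$ be positive or positive imaginary. We label the wave $\exp[\pm i\kappa_\ell x+i\ell(y-\pi)]$ by the number
\begin{equation}
v=v_\ell^\pm=(\pm\kappa_\ell+i\ell)/k ,
\end{equation}
and call its amplitude $a_v$. For this wave $\chi=v\psi$. We now allow $w$ to be complex and define
\begin{equation}
s(w)=\frac{k}{2i}\left(w-\frac1w\right),\qquad
\Lambda(w)=\int_0^{2\pi}e^{-is(w)(y-\pi)}(\psi+w\chi)(0,y)\,dy .
\end{equation}
The function $\Lambda$ is analytic for $w\ne0$.

At $w=v_\ell^\pm$ we have $s(w)=\ell$, and the integral picks out the order $\ell$ on the side of the column to which that order belongs. The other wave of the same order has the label $-1/v$ and does not contribute to $\psi+v\chi$. Hence
\begin{equation}
\Lambda(v)=2\pi(1+v^2)\,a_v . \label{Lamv}
\end{equation}
Apart from the incident wave $v_0=v_p^+$, the solution contains no incoming waves and no growing waves. Thus $\Lambda$ vanishes at $v^+_{p+n}$ for $n\ne0$, and at $v^-_{q+n}$ for all $n$. These points are exactly the zeros, all simple, of
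\begin{equation}
L(w)=(w-v_q^-)\prod_{n=1}^\infty
\left(1-\frac{w}{v^+_{p+n}}\right)\left(1-\frac{w}{v^-_{q-n}}\right)
\left(1-\frac{v^+_{p-n}}{w}\right)\left(1-\frac{v^-_{q+n}}{w}\right). \label{L}
\end{equation}
The product converges because its $n$th term is $1+O(n^{-2})$. The ratio $\Lambda/L$ is analytic for $w\ne0$, and we show in the Appendix that it is a constant. From Eq.~\eqref{Lamv}, every outgoing or decaying wave then has the amplitude
\begin{equation}
\frac{a_v}{a_{v_0}}=\frac{(1+v_0^2)\,L(v)}{(1+v^2)\,L(v_0)} . \label{amp}
\end{equation}

Let us apply this to normal incidence with $\zeta<k<1-\zeta$, where $\rho=L(-1)/L(1)$. Since $v_q^-=-e^{-i\theta_0}$, the first factor of $L$ contributes $-i\tan\frac12\theta_0$. All the other zeros are imaginary, and a zero belonging to the order $\ell$ contributes a phase $\exp[\pm i\arcsin(k/|\ell|)]$. The sign is minus for $\ell\in p+\Z$ and plus for $\ell\in q+\Z$. We obtain
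\begin{equation}
\rho=-\frac{i\zeta\,e^{i\delta}}{k+\sqrt{k^2-\zeta^2}},\qquad
\delta=\sum_{n=1}^\infty\left[\arcsin\frac{k}{n+\zeta}+\arcsin\frac{k}{n-\zeta}-2\arcsin\frac kn\right]. \label{rho}
\end{equation}
The modulus agrees with Eq.~\eqref{twochannel}, which was derived independently. At fixed $k$ we have $\delta=O(\zeta^2)$, so that on restoring the period
\begin{equation}
\rho=-\frac{i\pi\zeta}{k\xi}+O(\zeta^3). \label{linear}
\end{equation}
This is the linear term which Kiers and Weiss found numerically and then discarded in favour of the MF value $\rho=O(\zeta^2)$. Their numerical result was correct, and it is the MF value which fails.

\subsection{Amplitudes for a Lattice}

Eqs.~\eqref{sheet} and \eqref{rho} suggest that the right MF equation is Eq.~\eqref{pauli}. We now prove this for the lattice of Ref.~\cite{kw}, which has $M=N+1$ columns of flux $\zeta$ at $x_j=2\pi j$. The offsets $y_j$ may be arbitrary. We fix $0<\gamma<1$ and suppose that
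\begin{equation}
\max(|p|,|q|)\le(1-\gamma)k,\qquad k+\max(|p|,|q|)\le1-\gamma . \label{regime}
\end{equation}
These conditions keep the beam away from grazing angles and from the onset of diffraction. Below, $C$ denotes constants which depend only on $\gamma$. Let $\rho_s,\tau_s$ be the amplitudes of Eq.~\eqref{pauli} when $\ell(x)$ is the staircase with values $p_j$, which describes the field averaged over $y$.

In each slab write $Y=e^{-ip_jy}(\psi,\chi)$, which is periodic in $y$. After a change of constant phases, which also fixes the phase of $\tau$, crossing the $j$th column multiplies $Y$ by
\begin{equation}
e^{-i\zeta(y-y_j-\pi)},\qquad y_j<y<y_j+2\pi .
\end{equation}
Split $Y$ into its average $Y_0$ over $y$ and a remainder $Y_\perp$, and let $\|\cdot\|$ be the root mean square over a period. For $\zeta<1/2$ the supremum of $\|Y\|$ over $x$ is finite, because $\chi=O(r^{-\zeta})$. The jump $D_j$ of $Y$ at the $j$th column, and its average $(D_j)_0$, satisfy
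\begin{equation}
\|D_j\|\le\pi\zeta\|Y\|,\qquad
|(D_j)_0|\le\tfrac16\pi^2\zeta^2|Y_0|+\pi\zeta\|Y_\perp\| , \label{jumps}
\end{equation}
with $Y$ evaluated just to the left of the column.

Between columns the $n$th Fourier component of $Y$ obeys Eq.~\eqref{system} with $\ell(x)$ replaced by $\ell(x)+n$. Collect the upper components with $n>0$ and the lower components with $n<0$ into $Y_+$, and the other components of $Y_\perp$ into $Y_-$. Then
\begin{equation}
Y_\pm'=\pm\,|\ell+n|\,Y_\pm+ikY_\mp ,
\end{equation}
where $|\ell+n|\ge k+\gamma$ by Eq.~\eqref{regime}. Integrating for $Y_+$ from the right and for $Y_-$ from the left gives
\begin{equation}
\sup\|Y_\pm\|\le\frac{k}{k+\gamma}\sup\|Y_\mp\|+\sup_x\sum_je^{-\gamma|x-x_j|}\|D_j\| .
\end{equation}
Adding these two inequalities and using Eq.~\eqref{jumps}, we find $\sup\|Y_\perp\|\le C\zeta\sup\|Y\|$. For $\zeta$ below a constant depending on $\gamma$, this implies $\sup\|Y_\perp\|\le C\zeta\sup|Y_0|$. Thus $Y_0$ obeys the staircase version of Eq.~\eqref{system} with sources whose total size is at most $\varepsilon\sup|Y_0|$, where $\varepsilon=C(N+1)\zeta^2$.

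We must check that these sources are not amplified by a resonance. For a solution of Eq.~\eqref{system} with any increasing $\ell(x)$ between $p$ and $q$, consider
\begin{equation}
{\cal E}=|\psi|^2+|\chi|^2-\frac{2\ell}{k}\im(\bar\psi\chi).
\end{equation}
It lies between $\gamma$ and $2$ times $|\psi|^2+|\chi|^2$. By Eq.~\eqref{system} it changes only through the change of $\ell$, and $|d{\cal E}|\le{\cal E}\,d\ell/(\gamma k)$. Since $\Phi\le2k$, it varies by at most a factor $e^{2/\gamma}$. The transfer matrix between any two points is therefore bounded by $C$.

Let $U$ be the source free solution whose transmitted wave has unit amplitude. Integrating from the right gives $Y_0=\tau U+O(\varepsilon\sup|Y_0|)$. Current conservation gives $|\tau|,|\tau_s|\le C$, and so $\sup|Y_0|\le C$ when $\varepsilon$ is small. Reading off the two waves on the left, we find $1=\tau/\tau_s+O(\varepsilon)$ and $\rho=\tau\rho_s/\tau_s+O(\varepsilon)$. \emph{Under the conditions \eqref{regime}, and for any number of columns, we therefore have}
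\begin{equation}
|\rho-\rho_s|+|\tau-\tau_s|\le C(N+1)\zeta^2 . \label{lattice}
\end{equation}
If $\zeta$ or $\varepsilon$ is not small, this holds trivially after enlarging $C$, since the amplitudes are bounded.

The staircase can in turn be replaced by the linear profile $\ell_u(x)$ of a uniform strip of width $2\pi(N+1)$ centred on the lattice. The function $\eta(x)=\int_{-\infty}^x(\ell-\ell_u)\,dx'$ vanishes outside the strip and is at most $\pi\zeta/4$ in magnitude. If $(\psi,\chi)$ solves the staircase problem, then $(e^{-\eta}\psi,e^{\eta}\chi)$ obeys Eq.~\eqref{system} for $\ell_u$ with $k$ replaced by $ke^{\mp2\eta}$. The difference is a source with $\varepsilon=Ck\Phi$, and the previous argument applies again. Since $\zeta\le2k$, the amplitudes $\rho_u,\tau_u$ of Eq.~\eqref{pauli} for the uniform strip satisfy
\begin{equation}
|\rho-\rho_u|+|\tau-\tau_u|\le Ck\Phi . \label{uniform}
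\end{equation}

The case of most interest is that of many columns, with a cyclotron radius comparable to the width of the strip. Then $k$ and $\Phi$ are of order $1/N$, and $\zeta$ is of order $1/N^2$. The beam is bent through a finite angle, which is beyond the reach of a first order calculation, and yet the error in Eq.~\eqref{uniform} is only $O(\zeta)$. In this limit the potential $|eB|$ is of the same order as the energy $k^2$.

\section{Discussion}

We have asked how well a periodic array of flux tubes imitates its mean field, and the answer has two parts. The first concerns the direction of the beam. Eq.~\eqref{P0} guarantees a definite probability for the MF outcome, which depends on the array only through its total flux per period. The array may be arbitrarily thick and irregular within a period, and multiple scattering and closed orders are included exactly. With a quarter of a quantum per period, for example, the guaranteed probability tends to $8/\pi^2$ at high energy. As $\Phi\to1$ the gap between $I_0$ and $I_1$ closes and the bound tends to zero. This is unavoidable, since a single column of integer flux does not scatter at all.

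The second part concerns the amplitudes. Here the mean field alone is wrong at leading order, as Eq.~\eqref{linear} shows. The tubes repel the particle as well as bending its path. Eqs.~\eqref{lattice} and \eqref{uniform} show that the potential $|eB|$ accounts for this repulsion, with an error which is uniform in the number of columns. For a single column with only the orders $p$ and $q$ open, the corrected theory gives the reflection probability exactly.

We have not treated tubes of both signs, for which the terms of Eq.~\eqref{identity} compete, or arrays which are not periodic in $y$. For $\Phi\ge1$ the identity \eqref{identity} remains true, but the gaps disappear and we obtain no inequality from it. In particular we have proved nothing about a lattice whose flux per tube is small but whose total flux per period exceeds one quantum.

\section{Appendix: Comments on Existence and Convergence}

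We first discuss the existence of the scattering solution. Take one period of a region $|x|<X$ which contains the array. Consider functions with square integrable gradient in each slab which obey the Bloch conditions and the phase conditions on the lines. The outgoing condition is $\psi_\ell'=\pm i\kappa_\ell\psi_\ell$ at $x=\pm X$, with a source term in the incident order. The corresponding quadratic form is
\begin{equation}
\int\left(|\nabla\psi|^2-k^2|\psi|^2\right)dx\,dy-2\pi i\sum_\pm\sum_\ell\kappa_\ell\,|\psi_\ell(\pm X)|^2 .
\end{equation}
The closed orders contribute positive terms. The open orders, which are finite in number, and the term in $k^2$ are compact perturbations. The Fredholm alternative therefore applies. Taking the imaginary part of the form shows that a solution of the homogeneous problem, or of its adjoint, has no open components at $x=\pm X$. Such a solution is orthogonal to the source. Hence a scattering solution exists, and its open amplitudes are unique even if there is a guided mode at the same energy.

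Near a tube of flux $\zeta$, the solution continues to a multivalued solution of the free equation which acquires a factor $e^{2\pi i\zeta}$ on each circuit. Finite energy excludes the singular Bessel functions, so that in local polar coordinates
\begin{equation}
\psi=\sum_mc_mJ_{|m+\zeta|}(kr)\,e^{i(m+\zeta)\vartheta}.
\end{equation}
This series converges geometrically in a small disc and may be differentiated term by term. Thus $\psi$ is bounded and $|\nabla\psi|=O(r^{\min(\zeta,1-\zeta)-1})$, which is integrable along a line through the tube. The operator $\partial_x+i\partial_y$ raises the order of the Bessel function by one for $m\ge0$ and lowers it by one for $m<0$. The most singular term of $\chi$ comes from $m=-1$ and is $O(r^{-\zeta})$.

We turn to the ratio $\Lambda/L$ of Section III.C. Since $\psi$ and $\chi$ are integrable,
\begin{equation}
|\Lambda(w)|\le C|w|\,e^{\pi|\im s(w)|} \label{Lambound}
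\end{equation}
for large $|w|$, where the constant now depends on the solution. The same bound holds for small $|w|$. To see this, integrate the term containing $\psi$ by parts, which gains a factor $1/|s|=O(|w|)$.

For large $|w|$ put $\sigma=kw/2i$, so that $s(w)-\sigma\to0$. The product of the last two factors in Eq.~\eqref{L} tends to one. The first two factors inside the product vanish at $\sigma=p+n+O(1/n)$ and $\sigma=q-n+O(1/n)$. We compare them with
\begin{equation}
\prod_{n\ge n_0}\left(1-\frac{\sigma}{p+n}\right)\left(1-\frac{\sigma}{q-n}\right)
=\frac{\Gamma(n_0+p)\,\Gamma(n_0-q)}{\Gamma(n_0+p-\sigma)\,\Gamma(n_0-q+\sigma)}, \label{gamma}
\end{equation}
where $n_0>\max(|p|,|q|)$. Choose a sequence of circles $|\sigma|\to\infty$ which stay a fixed distance from $p+\Z$ and $q+\Z$. On these circles the ratio of the two products over $n\ge n_0$ tends to a nonzero constant. Indeed, the relative displacements of the zeros are $O(n^{-2})$, and the sum $\sum_n(n|p+n-\sigma|)^{-1}$ tends to zero, as does the corresponding sum with $q-n$.

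By the reflection formula and Stirling's formula, the modulus of Eq.~\eqref{gamma} on these circles lies between two constant multiples of $|\sigma|^{\zeta+1-2n_0}e^{\pi|\im\sigma|}$. The remaining factors of $L$ supply $|\sigma|^{2n_0-1}$. Hence
\begin{equation}
|L(w)|\ge c\,|w|^{\zeta}e^{\pi|\im s(w)|}
\end{equation}
on a sequence of large circles, with $c>0$.

For small $|w|$ we use the variable $-k/(2iw)$ instead. The relevant zeros are now near $q+n$ and $p-n$, so that $p$ and $q$ are interchanged and $\zeta$ changes sign in the estimate. The prefactor $w-v_q^-$ tends to a nonzero constant. This gives
\begin{equation}
|L(w)|\ge c\,|w|^{1+\zeta}e^{\pi|\im s(w)|}
\end{equation}
on a sequence of circles shrinking to zero.

Together with Eq.~\eqref{Lambound}, these estimates show that $\Lambda/L$ is $O(|w|^{1-\zeta})$ on the large circles and $O(|w|^{-\zeta})$ on the small ones. Since $0<\zeta<1$, Cauchy's estimates force every coefficient of its Laurent series to vanish except the constant term.

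\end{document}
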